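# A short proof of the stability of convex spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Máximo and Stufflebeam proved that a closed surface with curvature $K\ge1$ whose shortest closed geodesic has length $\ell$ close to $2\pi$ is $C^0$-close to the round sphere. We give a short proof from textbook Riemannian geometry. The key step is the inequality $\ell\le\pi+\operatorname{rad}M$. The proof also gives an explicit linear rate, which is of optimal order.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian surface with Gauss curvature $K\ge1$, and $(S^2,g_0)$ is the unit sphere. Let $\ell$ be the infimum of the lengths of the nonconstant closed geodesics of $M$, and let
$$\operatorname{rad}M=\min_p\max_x d(p,x).$$
By Bonnet's theorem, $\operatorname{rad}M\le\operatorname{diam}M\le\pi$.

**Theorem.** *If $\ell\ge2\pi-\varepsilon$ with $0<\varepsilon<1/7$, then there is a smooth diffeomorphism $\varphi:M\to S^2$ such that*
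$$\frac{1-7\varepsilon}{1+7\varepsilon}\,g\ \le\ \varphi^*g_0\ \le\ \frac{1+7\varepsilon}{1-7\varepsilon}\,g.\tag{1}$$

In particular $\|(\varphi^{-1})^*g-g_0\|_{C^0}\le14\varepsilon/(1-7\varepsilon)$, in the operator norm of $g_0$. So the $C^0$ Cheeger–Gromov distance from $M$ to $S^2$ is at most $\delta$ when $\varepsilon=\delta/(14+7\delta)$. This is the main theorem of Máximo and Stufflebeam [MS, Theorem 1.1], with an explicit $\varepsilon(\delta)$. The round sphere of radius $1-\varepsilon/2\pi$ shows, by comparing areas, that the linear order in $\varepsilon$ cannot be improved.

The Theorem follows immediately from two propositions.

**Proposition A.** $\ \ell\le\pi+\operatorname{rad}M$.

**Proposition B.** *If $\operatorname{rad}M\ge\pi-\varepsilon$ with $0<\varepsilon<1/7$, then there is a smooth diffeomorphism $\varphi:M\to S^2$ satisfying* (1).

### Previous work

The only earlier proof of stability that I know is the one in [MS]. It is a compactness argument and gives no rate. It uses:

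- Gromov's compactness theorem, Croke's area bound and Perelman's stability theorem;
- Petrunin's results on extremal sets and the Grove–Petersen lens theorem;
- Yamaguchi's almost-isometry theorem, in a global and a local form;
- the Liokumovich–Nabutovsky–Rotman contraction of discs;
- Almgren–Pitts min-max theory and the Calabi–Cao theorem.

Upper bounds for $\ell$ on the two-sphere in terms of diameter or radius go back to Croke; see [AV] for the history. For $K\ge0$, Adelstein and Vargas Pallete [AV] proved $\ell\le3\operatorname{rad}M$. When $\ell$ is near $2\pi$, this bounds the radius below only by about $2\pi/3$. The inequality $\ell\le2\operatorname{diam}M$ is false [BCK]. For these reasons, a route through the diameter was considered and set aside in [MS, Section 3].

### What is new

Proposition A, which is an equality on the unit sphere, appears to be new, as does the estimate (1) in terms of $\ell$. The proof of the Theorem uses none of the results listed above. Its geometric inputs are the second variation formula, Birkhoff's curve shortening, the hairy ball theorem and Toponogov's hinge comparison. It involves no limit spaces or currents.

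Several ideas are borrowed. Deforming a graph with two vertices and three edges comes from work of Nabutovsky and Rotman, as presented in [AV, Section 2]. The instability of geodesics longer than $\pi$ was used to bound $\ell$ by Rotman [Ro] and Rademacher [Ra]. Proposition B is known in qualitative form: combine Colding's radius theorem (see [P]) with [Y]. The use of cosines of averaged distance functions follows Otsu, Shiohama and Yamaguchi [OSY]. We prove Proposition B directly.

## 2. Two standard facts about curves

A *path* is a Lipschitz map $[0,1]\to M$, and a *loop* is a Lipschitz map $\mathbb R/2\mathbb Z\to M$. We use the uniform topology. The Lipschitz constant $\operatorname{Lip}$ is lower semicontinuous, and each set $\{\operatorname{Lip}\le C\}$ is compact. On such a set parallel transport depends continuously on the curve, because in a local orthonormal frame it is rotation by the integral of a smooth 1-form.

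Two paths $\alpha,\gamma$ with the same initial point and the same final point form a loop $\gamma\bar\alpha$, namely $\gamma$ followed by $\alpha$ backwards. Its Lipschitz constant is $\max(\operatorname{Lip}\alpha,\operatorname{Lip}\gamma)$, and its length is at most $\operatorname{Lip}\alpha+\operatorname{Lip}\gamma$.

We recall two classical facts, with proofs.

**Fact 1.** *(a) A nonconstant loop that is not a closed geodesic is a limit of loops with strictly smaller Lipschitz constant.*

*(b) A path with Lipschitz constant greater than $\pi$ is a limit of paths with the same endpoints and strictly smaller Lipschitz constant.*

*Proof.* If the speed is not constant, interpolate linearly between the given parametrization and the constant-speed one. If the speed is constant, it suffices to shorten the curve by a small perturbation and reparametrize it at constant speed. A curve that is not a geodesic can be shortened on an arbitrarily small arc. For a geodesic path of length $L>\pi$ with unit normal $N$, the field $\sin(\pi t)N$ has second variation at most $(\pi^2-L^2)/(2L)<0$. ∎

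**Fact 2 (Birkhoff).** *Let $C>0$ and $0<\lambda<\ell$, and let $X$ be the space of loops with $\operatorname{Lip}\le C$ and length at most $\lambda$. There is a homotopy, continuous on $X\times[0,1]$, that contracts every loop of $X$ to a constant loop. It fixes constant loops and keeps Lipschitz constants uniformly bounded.*

*Proof.* Cut the circle into $n\ge3$ equal arcs, with $2C/n$ less than the injectivity radius. Replace the loop on each arc by the minimizing geodesic with the same endpoints. Then repeat with the arcs shifted by half their length. This defines a continuous map $\Psi:X\to X$. Performing each replacement on growing subarcs gives a homotopy in $X$ from the identity to $\Psi$.

The map $\Psi$ strictly decreases the energy $E$ unless the loop is a geodesic on every arc of both families. Since $\lambda<\ell$, such a loop is constant. On the compact set of polygons $\Psi(X)$ the energy is continuous, so for each $e>0$ the decrease has a positive lower bound on $\Psi(X)\cap\{E\ge e\}$. Hence some iterate of $\Psi$ makes all loops of $X$ shorter than the injectivity radius. Contract these radially to their base points. ∎

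## 3. Proof of Proposition A

Suppose that $\ell>\pi+\operatorname{rad}M$. If $M$ were not simply connected, a shortest noncontractible loop would be a closed geodesic, of length at most $\pi$ by Fact 1(b). So $M$ is a sphere. We will construct a continuous unit vector field on $M$, contradicting the hairy ball theorem.

Orient $M$. Its tangent planes are then complex lines, and parallel transport $\Pi_\alpha$ along a path $\alpha$ is a complex-linear isometry. Put
$$r=\operatorname{rad}M+\eta,\qquad s=\pi+\eta,$$
with $\eta>0$ so small that $r+s<\ell$. Note that $r\le s$.

**Step 1: holonomy has a continuous angle.** Let $\mathcal B$ be the space of pairs of paths $(\alpha,\gamma)$ with common endpoints, $\operatorname{Lip}\alpha\le r$ and $\operatorname{Lip}\gamma\le s$. The loops $\gamma\bar\alpha$ have length at most $r+s<\ell$. By Fact 2, their holonomy, viewed as a map $\mathcal B\to S^1$, is homotopic to the constant map $1$. The homotopy is stationary on pairs of constant paths. Lifting it gives a continuous function $\theta:\mathcal B\to\mathbb R$ such that
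$$\Pi_\gamma=e^{i\theta(\alpha,\gamma)}\,\Pi_\alpha,\qquad \theta=0\ \text{ on pairs of constant paths}.$$

**Step 2: the angle is additive.** Let $\mathcal T$ be the compact space of triples of paths $(\alpha,\beta,\gamma)$ with common endpoints and
$$\operatorname{Lip}\alpha\le r,\qquad\operatorname{Lip}\beta\le r,\qquad\operatorname{Lip}\gamma\le s.$$
We claim that
$$D:=\theta(\alpha,\beta)+\theta(\beta,\gamma)-\theta(\alpha,\gamma)=0\quad\text{on }\mathcal T.\tag{2}$$
The idea is to shrink the loop $\beta\bar\alpha$ while dragging $\gamma$ along. The path $\gamma$ can always be shortened back to length at most $\pi$.

The function $D$ is continuous and takes values in $2\pi\mathbb Z$. So $Z=\{D\ne0\}$ is compact and open in $\mathcal T$. Suppose that $Z$ is nonempty. Choose a triple in $Z$ that minimizes
$$m=\max(\operatorname{Lip}\alpha,\operatorname{Lip}\beta).$$
Keeping $\alpha$ and $\beta$ fixed, minimize $\operatorname{Lip}\gamma$ within $Z$. Since $Z$ is open, Fact 1(b) gives $\operatorname{Lip}\gamma\le\pi$.

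If $m=0$, then $\alpha=\beta$ is constant and $D=\theta(\alpha,\alpha)=0$, a contradiction.

If $m>0$, then $\beta\bar\alpha$ is a nonconstant loop of length at most $2r<\ell$, so it is not a closed geodesic. By Fact 1(a), for each small $\tau>0$ there is a loop $\beta'\bar\alpha'$ within distance $\tau$ of it, with $\operatorname{Lip}\alpha'<m$ and $\operatorname{Lip}\beta'<m$. Join the new endpoints by a path $\gamma'$ that follows $\gamma$ on $[\tau,1-\tau]$ and minimizing segments on the two remaining intervals. For small $\tau$,
$$\operatorname{Lip}\gamma'\le\frac{\pi}{1-2\tau}\le s.$$
Thus $(\alpha',\beta',\gamma')$ lies in $\mathcal T$, and it tends to $(\alpha,\beta,\gamma)$ as $\tau\to0$. It therefore lies in $Z$ for small $\tau$, contradicting the minimality of $m$. This proves (2).

**Step 3: the vector field.** Choose $p$ with $\max_xd(p,x)=\operatorname{rad}M$, and a unit vector $v\in T_pM$. Cover $M$ by finitely many open balls $U_j$ of radius less than both $\eta$ and the injectivity radius.

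For $x\in U_j$, let $\alpha_j(x)$ be the constant-speed path that follows a fixed minimizing geodesic from $p$ to the centre of $U_j$, and then the radial segment to $x$. It depends continuously on $x$, and $\operatorname{Lip}\alpha_j(x)\le r$. Set
$$V_j(x)=\Pi_{\alpha_j(x)}v,\qquad\theta_{jk}(x)=\theta\big(\alpha_j(x),\alpha_k(x)\big).$$
On overlaps, Step 1 gives $V_l=e^{i\theta_{jl}}V_j$, and (2) gives $\theta_{jk}=\theta_{jl}+\theta_{lk}$.

Let $(\chi_k)$ be a partition of unity subordinate to the cover. By these two identities, the continuous unit vector fields
$$\exp\Big(i\sum_k\chi_k\theta_{jk}\Big)V_j\quad\text{on }U_j$$
agree on overlaps. They define a continuous unit vector field on the sphere $M$, which is impossible. ∎

## 4. Proof of Proposition B

Fix $x\in M$. For $t\in[0,\pi]$ and a unit vector $v\in T_xM$, say that the unit vector
$$Y=(\cos t,\,(\sin t)\,v)\in\mathbb R\oplus T_xM$$
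*represents* the point $y=\exp_x(tv)$. It does so *minimally* if $t=d(x,y)$. Every point has a minimal representative.

Toponogov's hinge theorem [CE, Theorem 2.2(B)] concerns two geodesics issuing from $x$, one minimizing and the other of length at most $\pi$. It says that their endpoints are no farther apart than those of the hinge in $S^2$ with the same lengths and angle. By the spherical law of cosines, this reads
$$\langle P,Y\rangle\le\cos d(p,y)\tag{3}$$
whenever $P$ represents $p$ minimally and $Y$ represents $y$.

**Step 1: (3) is almost an equality.** Choose $p^*$ with $d(p,p^*)\ge\pi-\varepsilon$, and let $P^*$ represent it minimally. By (3),
$$|P+P^*|^2\le2-2\cos\varepsilon\le\varepsilon^2.$$
The first coordinate gives $|\cos d(p,x)+\cos d(p^*,x)|\le\varepsilon$. Since $x$ is arbitrary, the same bound holds at $y$. Hence
$$\big[\cos d(p,y)-\langle P,Y\rangle\big]+\big[\cos d(p^*,y)-\langle P^*,Y\rangle\big]\le2\varepsilon.$$
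Both brackets are nonnegative by (3), so
$$0\le\cos d(p,y)-\langle P,Y\rangle\le2\varepsilon.\tag{4}$$

**Step 2: three coordinate functions.** Choose points $p_1$ and $p_2=\exp_{p_1}(\frac\pi2u)$ at distance $\pi/2$, where $|u|=1$. Put $p_3=\exp_{p_1}(\frac\pi2w)$, where $w$ is a unit vector perpendicular to $u$. At $x=p_1$ these three points are represented by the orthonormal vectors $(1,0)$, $(0,u)$, $(0,w)$, the first two minimally. So (4) gives
$$0\le\cos d(p_i,p_j)-\delta_{ij}\le2\varepsilon\qquad(1\le i,j\le3).\tag{5}$$

Let $B_i$ be the ball of radius $\varepsilon/12$ about $p_i$, and define
$$f_i(x)=\frac1{\operatorname{Area}B_i}\int_{B_i}\cos d(p,x)\,dp.$$
If $p$ is outside the cut locus of $x$, then $\cos d(p,\cdot)$ is smooth near $x$. Its value and gradient at $x$ form the minimal representative of $p$. The cut locus has measure zero and the integrands are 1-Lipschitz. So dominated convergence shows that $f_i$ is $C^1$, and that
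$$W_i=(f_i(x),\nabla f_i(x))$$
is the average of the minimal representatives of the points of $B_i$.

Average (4) over $(p,y)\in B_i\times B_j$, with both points represented minimally. On this set $|d(p,y)-d(p_i,p_j)|\le\varepsilon/6$, so (5) yields
$$|\langle W_i,W_j\rangle-\delta_{ij}|\le2\varepsilon+\frac\varepsilon6<\frac{7\varepsilon}3\quad\text{at every }x\in M.$$
Replace the $f_i$ by smooth functions so close in $C^1$ that the bound $7\varepsilon/3$ still holds. The Gram matrix of $W_1,W_2,W_3$ then has all its eigenvalues in $[1-7\varepsilon,1+7\varepsilon]$.

**Step 3: the diffeomorphism.** Let $F=(f_1,f_2,f_3):M\to\mathbb R^3$. The map
$$\mathbb R\oplus T_xM\to\mathbb R^3,\qquad(a,v)\mapsto aF(x)+dF_x(v),$$
is a linear map between three-dimensional spaces, and its rows are the $W_i$. Therefore
$$(1-7\varepsilon)(a^2+|v|^2)\le|aF+dF(v)|^2\le(1+7\varepsilon)(a^2+|v|^2).\tag{6}$$
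In particular $1-7\varepsilon\le|F|^2\le1+7\varepsilon$, so $\varphi=F/|F|$ is a smooth map $M\to S^2$. Its differential is the component of $dF$ orthogonal to $F$, divided by $|F|$. Thus
$$|d\varphi(v)|^2=|F|^{-2}\min_{a\in\mathbb R}|aF+dF(v)|^2,$$
and (6) gives (1).

By (1), $\varphi$ is a local diffeomorphism, and hence a covering map because $M$ is compact. Since $M$ is connected and $S^2$ is simply connected, $\varphi$ is a diffeomorphism. ∎

**Proof of the Theorem.** Proposition A gives $\operatorname{rad}M\ge\ell-\pi\ge\pi-\varepsilon$. Apply Proposition B. ∎
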